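# A shift condition for black hole evolutions of unlimited duration without excision

Claude

*Autonomous unpublished manuscript*

**Abstract.** Puncture evolutions of black holes rely on shift conditions whose control of slice stretching is known mainly from simulations. We introduce a weighted form of Gamma freezing and prove that it keeps the conformal metric close to the flat one for as long as the slices remain locally close to conformally flat. The bound is independent of time and holds without symmetry for any number of moving punctures. For maximally sliced Kerr with small spin $a$ we verify the hypothesis and obtain a deviation of order $a^2/M^2$ for all time. We also prove that no gauge with bounded conformal connection functions can achieve this.

## I. Introduction

A singularity avoiding slicing lets time advance outside a black hole (BH) while nearly stopping it inside. The slices grow a long cylindrical neck, and with vanishing shift the metric components grow without bound. Alcubierre *et al.* [1] showed numerically that this slice stretching can be countered without excision. They combined maximal or 1+log slicing with a "Gamma-driver" shift, held the punctures at fixed coordinate positions, and extended run times from $30$–$40M$ to thousands of $M$. Allowing the punctures to move [2,3] made these conditions the standard gauge for binaries.

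The analytic understanding is much more limited. For Schwarzschild, the maximal slices are known explicitly [4,5] and their stretching has been worked out [6]. The late-time state is understood in terms of stationary "trumpet" slices [7,8]. For spinning BHs there are numerical experiments [9], and explicit trumpets that do not come from the standard gauge [10]. Outside spherical symmetry we know of no shift condition that has been proved to bound the conformal metric of a wormhole puncture evolution for all time.

In this paper we give such a condition. It is elliptic and has no damping parameter to tune. We prove the following.

* In the new gauge, the deviation of the conformal metric from the flat one is at most a constant times a local, coordinate independent measure of conformal non-flatness, as long as that measure stays small (Theorem 1). The constant depends only on the number of punctures. In particular, if any coordinates at all keep the deviation small, ours do so too, up to this constant.
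* For slowly rotating Kerr with maximal slicing the evolution exists for all time, with deviation $O(a^2/M^2)$ (Theorem 2).
* On the same slices, every gauge that keeps $\tilde\Gamma^i$ bounded, as Gamma freezing does, ends up a fixed distance from flat, however small the nonzero spin (Theorem 3).
* Two fixed punctures behind a growing neck are incompatible with a bounded conformal metric (Theorem 4).

These are statements about the continuum equations, and we report no simulations. The smallness threshold in Theorem 1 is not computed, and we do not prove that binary spacetimes satisfy it.

Our condition modifies Gamma freezing [1], which is essentially Dirac's gauge [11], and is related to the minimal distortion shift [12]. Coefficients that depend on the distance to the punctures have been used before in the Gamma-driver [13]. The proofs borrow an energy argument from Saint-Venant's principle [14] and the treatment of compatibility conditions in the traction problem of elasticity [15]. Lemma 3 is a Hölder version of Reshetnyak's stability theorem for conformal maps [16]; see also [17].

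Sec. II fixes the formulation, and Sec. III states the gauge conditions and the main theorem. Sec. IV collects estimates on punctured space, which Sec. V uses to prove the theorem. Sec. VI contains the applications, and we conclude in Sec. VII.

## II. Formulation

We regard the spacetime and its slicing as given and study the spatial coordinates. From the BSSN system [18] we need only the unimodular metric $\tilde\gamma_{ij}$, the functions $\tilde\Gamma^i=-\partial_j\tilde\gamma^{ij}$, and the equation

$$(\partial_t-\mathcal L_\beta)\tilde\gamma^{ij}=2\alpha\tilde A^{ij}.\tag{1}$$

Write $g=(\tilde\gamma^{ij})$ and $h=g^{TF}$. Traces and index operations refer to the flat metric. Since $\det g=1$, the matrix $g$ is a smooth function of $h$, and $g=I+h+O(|h|^2)$. Under a coordinate change $F$ with Jacobian $J$,

$$g'\circ F=J^{-2/3}\,\nabla F\,g\,\nabla F^{T}.\tag{2}$$

Our conventions are $(\nabla\xi)_{ai}=\partial_i\xi_a$ and $(\operatorname{div}S)_a=\partial_iS_{ai}$. We denote by $L\xi$ the symmetric trace-free (STF) part of $\nabla\xi$. The kernel of $L$ consists of the ten conformal Killing vectors (CKVs). The seven affine ones are the infinitesimal similarities.

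We use Korn's inequality on balls and shells, $\inf_k\|\xi-k\|_{H^1}\le C\|L\xi\|_{L^2}$, where $k$ ranges over the CKVs [16,19]. Combined with interior Schauder estimates for $\operatorname{div}L$, it gives the same inequality with $C^{1,1/2}$ and $C^{1/2}$ norms, the left side being taken on a smaller ball.

A *chart* is a locally $C^{1,1/2}$ diffeomorphism from an open part of a slice onto an open set $U\subsetneq\mathbb R^3$. Let $\ell(x)$ be the distance to $\partial U$ and $B_x=B(x,\ell(x)/2)$. With $[\,\cdot\,]$ the Hölder seminorm of exponent $1/2$, set

$$|f|_x=\sup_{B_x}|f|+\ell(x)^{1/2}[f]_{B_x},\qquad \|f\|_m=\sup_x\frac{|f|_x}{m(x)},\qquad\|f\|=\|f\|_1 .\tag{3}$$

We call $\|h\|$ the *distortion* of the chart. It controls every component of $\tilde\gamma_{ij}$, and it does not increase when the chart is restricted.

A *cell* is a subset of a slice that appears as the concentric half ball in some chart onto a Euclidean ball with distortion at most $1/10$. The *local non-flatness* of the slice is

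$$\mathcal N=\sup_{\text{cells }V}\ \inf\{\text{distortion of a chart defined on }V\}.\tag{4}$$

This is a conformal invariant. Each cell may use its own coordinates, so the length of a neck plays no role in it. Clearly $\mathcal N$ is at most the distortion of any global chart. The low regularity in (3) leaves room for radiation: a wave of amplitude $A/r$ and wavelength $\lambda$ contributes about $A(r\lambda)^{-1/2}$.

A global chart has $U=\mathbb R^3\setminus\{p_1,\dots,p_N\}$, so $\ell$ is the distance to the nearest puncture. Let $d$ be the distance function of the line element $|dx|/\ell$. A weight $m>0$ has *slope* at most $\nu$ if $\ln m$ is $\nu$-Lipschitz for $d$. Placing $p_1$ at the origin, the weight

$$m_0=\min(\ell,1/|x|)^\nu$$

has slope at most $\nu$. Let $X$ be the space of fields with $\|f\|_{m_0}<\infty$. We always take $\nu$ small.

We call a smooth evolution *regular* if, in zero-shift coordinates, $t\mapsto h(t)$ is a $C^1$ curve in $X$ on each compact time interval, for some $\nu>0$. This expresses asymptotic flatness at all ends at each finite time. No uniformity in $t$ is assumed.

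A *regular change of chart* is a bi-Lipschitz map $F$ of $\mathbb R^3$ with $F(0)=0$ and the following behaviour at the ends: modulo $X$, the matrix $\nabla F$ equals $I$ near infinity and a constant conformal matrix near each puncture. Charts obtained in this way from the zero-shift chart are called regular.

## III. The gauge conditions

### A. Slicing conditions

Theorem 1 allows any slicing that does not depend on the shift, such as maximal slicing or the advective form of 1+log slicing. In the applications we use maximal slicing,

$$D^iD_i\alpha=\alpha K_{ij}K^{ij},\qquad \alpha\to1\ \text{at all ends}.\tag{5}$$

### B. Shift conditions

We require

$$\partial_j\big(w\,h^{ij}\big)=0,\qquad w=\sum_{A=1}^N|x-p_A|^{-3}.\tag{6}$$

For $h\in X$ the field $wh$ is integrable, and (6) is imposed in the sense of distributions on all of $\mathbb R^3$. Away from the punctures it reads

$$\tilde\Gamma^i=h^{ij}\partial_j\ln w-\tfrac13\partial_i\tilde\gamma^{kk}.$$

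With constant $w$ this would be $\tilde\Gamma^i=0$ up to quadratic terms. Our weight gives the same importance to each factor of two in coordinate radius, and hence to each unit length of neck. At a puncture, (6) says that $wh$ has no flux through small spheres. These three conditions determine how the puncture moves.

Condition (6) holds in a new chart $x'=F(x)$ exactly when $\operatorname{div}(wS)=0$, where

$$S(F,g)=\frac{w'\circ F}{w}\,J\,(h'\circ F)\,\nabla F^{-T}\tag{7}$$

and $w'$ is built from the punctures $F(p_A)$. The derivative of $S$ at the identity in the direction $\xi$ is

$$T_h\xi=(L\xi\,g+g\,L\xi)^{TF}+[\omega,h]+\Big(\frac{\dot w}{w}+\operatorname{div}\xi\Big)h-h\nabla\xi^T .\tag{8}$$

Here $\omega$ is the antisymmetric part of $\nabla\xi$, and

$$\dot w=-3\sum_A|x-p_A|^{-5}(x-p_A)\cdot\big(\xi(x)-\xi(p_A)\big).$$

Normal observers move with coordinate velocity $-\beta$. By (1), the condition (6) is therefore preserved exactly when

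$$\operatorname{div}(w\,T_h\beta)=2\operatorname{div}\big(w\,\alpha\tilde A^{TF}\big),\qquad \dot p_A=-\beta(p_A).\tag{9}$$

This is our shift condition. It is a linear equation for $\beta$, whose principal part for small $h$ is close to a weighted vector Laplacian. We remove the freedom of similarities by asking that $\beta$ lie in

$$Y=\{\xi:\ \xi(0)=0,\ \ \nabla\xi\to0\text{ at infinity},\ \ L\xi\in X\}.$$

**Theorem 1.** *For each $N$ there are constants $\epsilon_0,C>0$ with the following property. Consider a regular evolution with $N$ punctures on $0\le t<T\le\infty$. Suppose that its initial distortion is at most $\epsilon_0$ and that $\mathcal N(t)\le\epsilon_0$ for all $t$.*

*Then the initial chart can be changed into a regular chart that satisfies (6); for conformally flat data no change is needed. This chart extends to a unique $C^1$ family of regular charts on $[0,T)$ whose shift obeys (9). The punctures remain distinct, and at all times*

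$$\mathcal N(t)\le\|h(t)\|\le C\,\mathcal N(t),\qquad \|L\beta\|\le C\,\|\alpha\tilde A\|.\tag{10}$$

The constants do not depend on $T$, the masses, the separations or the lengths of the necks. The bound (10) also has no memory, since it involves only the current slice.

## IV. Punctures

Unless stated otherwise, constants depend only on $N$.

### A. Vector fields on punctured space

Put $j(x,x')=2+|x-x'|/\min(\ell(x),\ell(x'))$.

**Lemma 1.** *Let $m$ have sufficiently small slope and let $\|L\xi\|_m\le1$. After subtracting a CKV, which is unnecessary if $\nabla\xi$ is bounded near infinity, $\xi$ is continuous on $\mathbb R^3$. For each $x$ there is then an infinitesimal similarity $s_x$ such that $\xi_x=\xi-s_x$ satisfies*

$$|\nabla\xi_x|_{x'}\le Cm(x)\,j(x,x')^{1/2},\qquad|\xi_x(x')|\le Cm(x)|x'-x|\Big(1+\frac{|x'-x|}{\ell(x)}\Big)^{1/2}.\tag{11}$$

*Proof.* Given $x$ and $x'$, choose a unit vector $e$ whose angle with each of the $2N$ vectors $p_A-x$, $p_A-x'$ is bounded below. Then $\ell(x+se)\ge c(\ell(x)+s)$, and likewise for $x'$. Follow both rays for a distance $2|x-x'|/c$ and join their ends. This shows that $d(x,x')\le C\ln j$. For small slope it follows that $m(x')\le m(x)j^{1/4}$.

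By Korn's inequality there are CKVs $k_x$ with $|\nabla(\xi-k_x)|_x\le Cm(x)$. The constant tensors $b_x=\nabla^2k_x$ at points a distance $\ell/4$ or less apart differ by at most $Cm/\ell$. Summing along the ray shows that $b_x$ lies within $Cm(x)/\ell(x)$ of a limit $b_\infty$. This limit is the same for all rays, because large spheres have bounded $d$-diameter and $m/\ell\to0$ at infinity. It vanishes if $\nabla\xi$ is bounded there.

Subtract a CKV with second derivative $b_\infty$. Now the oscillation and the scaled Hölder seminorm of $\nabla\xi$ on $B_x$ are at most $Cm(x)$. Let $s_x$ be the first-order Taylor polynomial of $\xi$ at $x$, with the term $L\xi(x)$ removed. Summing oscillations along a $d$-geodesic gives the first bound in (11). Integration along segments gives the second, since $\ell^{-1/2}$ is integrable on them. ∎

For $m=m_0$ the oscillations are summable towards every end. So any $\xi$ with $L\xi\in X$ lies in $Y$ after subtracting a CKV. For $\xi\in Y$, the matrix $\nabla\xi$ is bounded, and at $p_A$ it converges at the rate $m_0$ to a matrix $E_A$ with no STF part. Thus $Y$, normed by $\|L\xi\|_{m_0}$, is the tangent space of the regular changes of chart.

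### B. A compactness lemma

A *test field* is a smooth $\zeta$ such that $L\zeta$ has compact support away from the punctures. Near each puncture and near infinity it is a CKV. Subtracting the CKV at infinity shows that (6) implies $\int wh\cdot L\zeta=0$ for all test fields.

**Lemma 2.** *Consider a sequence of configurations of $N$ punctures, weights $m_n$ with slopes tending to zero, and STF fields $u_n$ with $\|u_n\|_{m_n}=1$. The following statements cannot both hold.*

*(a) On every ball $B(x,\ell(x)/8)$ one can write $u_n=L\xi+e$ and $\operatorname{div}(wu_n)=\operatorname{div}(we')$, where the scaled $C^{1/2}$ norms of $e$ and $e'$ are $o(1)\,m_n(x)$, uniformly in $x$.*

*(b) Move any points $x_n$ to the origin, dilate so that $\ell(0)=1$, and pass to a subsequence on which the punctures converge in $\mathbb R^3\cup\{\infty\}$. Then $m_n(0)^{-1}\int wu_n\cdot L\zeta\to0$ for every test field $\zeta$ of the limiting configuration.*

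*Proof.* Assume both. By (a) and the Schauder and Korn estimates, the Hölder norm of $u_n$ on $B(x,\ell/16)$ is at most $C\sup_{B(x,\ell/8)}|u_n|+o(1)m_n(x)$. Hence $|u_n(x_n)|\ge c\,m_n(x_n)$ at some points $x_n$.

Normalize at $x_n$ as in (b). At least one puncture stays finite. The function $w$ converges to the sum over the finite limits, counted with multiplicity, and $m_n/m_n(0)\to1$ locally uniformly. A subsequence of $u_n/m_n(0)$ converges to a field $u$ with $|u|\le1$ and $u(0)\ne0$.

This field is locally of the form $L\xi$. It is so globally, because punctured $\mathbb R^3$ is simply connected and local CKVs extend uniquely. Also $\int wu\cdot L\zeta=0$ for all test fields, and in particular $\xi$ is smooth.

Take a shell of radii $r,2r$ around each puncture, and a shell of radii $1/r,2/r$ around the origin. Let $\zeta$ equal $\xi$ in the region between the shells. Across each shell, interpolate to the CKV that best approximates $\xi$ there. This is a test field. Korn's inequality is scale invariant and $w\asymp\ell^{-3}$, so

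$$\int_{\text{between}}w|u|^2\le C\int_{\text{shells}}w|u|^2 .$$

The right side is bounded as $r\to0$, because $|u|\le1$. Therefore $\int w|u|^2<\infty$. But then the right side tends to zero, so $u=0$, a contradiction. ∎

### C. Changes of chart

For $F=\mathrm{id}+\xi$ with $\nabla\xi$ and $h$ small, Eq. (2) becomes

$$2L\xi=h'\circ F-h+O\big(|\nabla\xi|\,(|\nabla\xi|+|h|)\big).\tag{12}$$

**Lemma 3.** *Let $F:U\to U'$ be the transition map between two charts with the same domain.*

*(i) If both distortions are at most $K$, then, with constants depending only on $K$,*

$$\ell'(F(x))\asymp|\nabla F(x)|\,\ell(x),\qquad|\nabla F|_x\le C_K|\nabla F(x)| .$$

*(ii) If both distortions are at most a sufficiently small $\delta$, and the second is at most $\epsilon$, then on each ball $B(x,\ell(x)/4)$ we have $h=L\xi+O(\epsilon+\delta^2)$ in the scaled $C^{1/2}$ norm, for some $\xi$.*

*Proof.* (i) By (2), the singular values of $\nabla F$ are comparable. Let $r(x)$ be the largest $r\le\ell(x)/2$ with $r^{1/2}[\nabla F]_{B(x,r)}\le\kappa|\nabla F(x)|$. Fix $\kappa=\kappa(K)$ so small that the image of this ball contains a ball of radius $c\,r|\nabla F(x)|$ about $F(x)$.

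It suffices to show that $r\ge c_K\ell$. This gives the Hölder bound and $\ell'\ge c|\nabla F|\ell$, and the opposite inequality follows by considering $F^{-1}$.

Suppose instead that $r(x_n)/\ell(x_n)\to0$ for a sequence of maps. Choose points that nearly maximize $\operatorname{dist}(x,\partial B_{x_n})/r(x)$ on $B_{x_n}$, and rescale around them. We obtain maps $F_n$ with $F_n(0)=0$, $|\nabla F_n(0)|=1$, $r(0)=1$, and $r\ge1/4$ on balls that exhaust $\mathbb R^3$.

These maps are locally bounded in $C^{1,1/2}$, with nondegenerate derivatives. A subsequence converges in $C^1_{\rm loc}$ to a quasiconformal embedding of $\mathbb R^3$, and such an embedding is onto [20]. Thus both $\ell$ and $\ell'$ tend to infinity, and both metrics tend to constants in $C^{1/2}_{\rm loc}$. By Liouville's theorem [21] the limit map is affine.

After linear changes of coordinates, both constants are $I$ and $F_n=\mathrm{id}+\xi_n$. Here $\xi_n$ tends to zero in $C^1_{\rm loc}$ and is bounded in $C^{1,1/2}_{\rm loc}$. Equation (12) gives $L\xi_n\to0$ in $C^{1/2}_{\rm loc}$. By Korn's inequality $\xi_n\to0$ in $C^{1,1/2}_{\rm loc}$, which contradicts $r(0)=1$.

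(ii) Normalize so that $x=F(x)=0$ and $\ell(0)=|\nabla F(0)|=1$. As $\delta\to0$, part (i) and Liouville's theorem show that $F$ subconverges to a Möbius map. By the argument just given, the convergence is in $C^{1,1/2}$ on $B(0,1/2)$.

So for small $\delta$ we can write $F=\mathcal M\circ(\mathrm{id}+\xi)$ there, with $\xi$ small and $\mathcal M$ a Möbius map with bounded derivatives. Adjusting $\mathcal M$ slightly, we make $\xi$ orthogonal in $L^2$ to the CKVs. Equation (12) now holds with $h'$ replaced by its pullback under $\mathcal M$, which has norm $O(\epsilon)$.

Korn's inequality gives $\|\xi\|_{H^1}\le C\delta$, the quadratic term being absorbed. The divergence of (12) is a linear elliptic system for $\xi$, with coefficients close in $C^{1/2}$ to those of $\operatorname{div}L$. Hence $\|\xi\|_{C^{1,1/2}(B(0,1/4))}\le C\delta$. Inserting this into (12) proves the claim. ∎

## V. Gauge conditions and puncture evolutions

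### A. Estimates for the metric and the shift

Suppose that $h$ satisfies (6), and that on every ball $B(x,\ell/8)$ it lies within $\varepsilon$ of some $L\xi$ in the scaled $C^{1/2}$ norm. Then $\|h\|\le C\varepsilon$. Otherwise a sequence $u_n=h_n/\|h_n\|$, with $m_n=1$, would contradict Lemma 2.

If $\|h\|\le1/10$, every $B_x$ is a cell. It therefore carries a chart whose distortion is arbitrarily close to $\mathcal N$ or smaller. For small $\|h\|$, Lemma 3(ii) then gives $\|h\|\le C(\mathcal N+\|h\|^2)$. So there are $\delta_0$ and $C_1$ such that

$$\text{(6) and }\ \|h\|\le\delta_0\quad\Longrightarrow\quad\|h\|\le C_1\,\mathcal N.\tag{13}$$

**Lemma 4.** *After decreasing $\delta_0$, there is $\nu_0>0$ such that the following holds. Let $h\in X$ satisfy (6) with $\|h\|\le\delta_0$, and let $m$ have slope at most $\nu_0$. Let $\xi\in Y$ have $\|L\xi\|_m<\infty$, let $f\in X$ be STF, and suppose that $\operatorname{div}(wT_h\xi)=\operatorname{div}(wf)$. Then*

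$$\|L\xi\|_m\le C\|f\|_m.$$

*For $h=0$ it is enough that $\|L\xi\|_m<\infty$ and $\int w(2L\xi-f)\cdot L\zeta=0$ for all test fields.*

*Proof.* If not, there is a sequence with $\|L\xi\|_m=1$ along which $\|h\|$, $\|f\|_m$ and the slope all tend to zero. We check that $u=L\xi$ satisfies (a) and (b) of Lemma 2. For $h=0$ this is immediate.

For a similarity $s=b+\lambda x+\omega x$, Eq. (8) gives $T_hs=(\omega-\lambda)h$. Hence $\operatorname{div}(wT_hs)=0$ by (6), and we may replace $\xi$ by $\xi_x$ in the equation.

By (11), a puncture at distance $D$ from $x$ contributes at most $Cm(x)(\ell/D)^{5/2}$ to $|\dot w/w|_x$. Therefore $|T_h\xi_x-2L\xi|_x\le C\|h\|m(x)$, which is (a).

For (b), take a test field $\zeta$, which we may assume to have compact support. Testing (6) with the Lipschitz field $(\xi\cdot\partial)\zeta$ gives

$$-\int w\,(h\nabla\xi^T)\cdot\nabla\zeta=\int wh\cdot(\xi\cdot\partial)L\zeta .$$

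All other terms of (8) are STF. Consequently $\int wT_h\xi\cdot\nabla\zeta$ can be written as an integral over the support of $L\zeta$. On this fixed compact set, (11) bounds $\xi_0$, $\nabla\xi_0$ and $\dot w/w$ by a multiple of $m(0)$. Thus

$$\Big|\int wL\xi\cdot L\zeta\Big|\le C_\zeta\big(\|h\|+\|f\|_m\big)\,m(0),$$

which is (b). ∎

### B. Local solvability

**Lemma 5.** *Let a regular chart satisfy (6) with $\|h\|\le\delta_0$, and let $\nu\le\nu_0$. Every conformal metric sufficiently close in $X$ has a unique nearby regular chart that satisfies (6). This chart depends smoothly on the metric.*

*Proof.* Here constants may depend on the configuration and on $\nu$.

*The flat problem.* Let $f\in X$ be STF. Then $f\in L^2(w)$, and we project it onto the closure of the fields $L\zeta$, with $\zeta$ a test field. By Korn's inequality the projection has the form $2L\eta$. Schauder estimates give $\|L\eta\|<\infty$.

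Apply Lemma 4 with $h=0$ and the weights $\max(m_0,\varepsilon)$, and let $\varepsilon\to0$. This gives $\|L\eta\|_{m_0}\le C\|f\|_{m_0}$, so we can take $\eta\in Y$.

Any smooth compactly supported field is a limit of fields that are constant near the punctures, with gradients converging boundedly. Therefore $\operatorname{div}(2wL\eta)=\operatorname{div}(wf)$ on all of $\mathbb R^3$. The solution in $Y$ is unique by Lemma 4.

*General sources.* Fix a bump function $\chi$, supported away from the punctures, with $\int w\chi=1$. For any matrix field $S\in X$, let $Z(S)$ be the trace part plus the antisymmetric part of $\int wS$.

The field $\sigma=w(S-\chi\int wS)$ has zero integral and lies in $L^p$ for $p$ slightly above 1. Solve $\operatorname{div}LV=\operatorname{div}\sigma$ by convolution. Then $LV$ is a singular integral of $\sigma$, with a smooth kernel of degree $-3$.

At a small distance $r$ from a puncture, the contributions from distances much smaller than, comparable to, and much larger than $r$ are each $O(r^{-3+\nu})$. Near infinity they are $O(r^{-3-\nu})$, where we use $\int\sigma=0$. The scaled Hölder bounds are the same, so $LV/w\in X$.

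Adding back $\chi$ times the STF part of $\int wS$, we see that $S-\chi Z(S)$ has the same weighted divergence as an STF element of $X$. The flat problem thus defines a bounded operator $Q:X\to Y$ by

$$\operatorname{div}(2wL\,QS)=\operatorname{div}\big(w(S-\chi Z(S))\big).$$

*The nonlinear problem.* Parametrize the regular changes of chart near the identity by small $\xi\in Y$,

$$F_\xi=\mathrm{id}+\xi+\sum_A\chi_A\,(e^{E_A}-I-E_A)(x-p_A),$$

where $\chi_A$ is a cutoff equal to one near $p_A$. Since $e^{E_A}$ is conformal, $S(F_\xi,g)$ is a smooth function of $(\xi,h)$ with values in $X$.

We claim that $\operatorname{div}(wS)=0$ is equivalent to $QS=0$. As $wS$ is integrable, we may test with any Lipschitz field. If $\operatorname{div}(wS)=0$, then $\int wS=0$ and so $QS=0$.

Conversely, if $QS=0$, then $\operatorname{div}(wS)=\operatorname{div}(w\chi Z)$. Test this with $ZF_\xi$. The left side gives zero, because $S\nabla F_\xi^T$ is STF. The right side gives at least $|Z|^2/2$ for small $\xi$. Hence $Z=0$, which proves the claim.

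It remains to invert the linearization $QT_h$. For any constant matrix $Z$, testing (6) with $Z\xi$ shows that $\int w(h\nabla\xi^T)\cdot Z=0$. Thus $Z(T_h\xi)=0$, and $QT_h\xi=\eta$ means $\operatorname{div}(wT_h\xi)=\operatorname{div}(2wL\eta)$. Lemma 4 then gives $\|\xi\|_Y\le C\|\eta\|_Y$.

The same bound holds with $h$ replaced by $\lambda h$ for $0\le\lambda\le1$, since (6) is linear in $h$. At $\lambda=0$ the operator is the identity. By the method of continuity $QT_h$ is invertible, and the implicit function theorem applies. ∎

### C. Evolution for all time

We now prove Theorem 1. Take $\epsilon_0$ so small that $C_1\epsilon_0$ is a small fraction of $\delta_0$, and suppose first that (6) holds initially with $\|h\|\le C_1\epsilon_0$.

Fix $T_1<T$. On $[0,T_1]$ the zero-shift chart has distortion at most some $K$. Choose $\nu$ so small that $C_K\nu\le\nu_0$, where $C_K$ is the bi-Lipschitz constant for $d$ provided by Lemma 3(i). Let $F_t$ denote the map from the zero-shift chart to the chart we are constructing.

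If $F_t$ has been constructed up to some time, Lemma 5 extends it a little further. The distortion stays below $\delta_0$ for a short time, and (13) then improves this to $C_1\epsilon_0$.

Suppose next that $F_t$ exists on $[0,t_1)$, with $t_1\le T_1$. By Lemma 3(i), the weight $m_t=m_0\circ F_t^{-1}$ has slope at most $\nu_0$. The same lemma shows that $\|\alpha\tilde A\|_{m_t}$ is comparable to the corresponding norm in the zero-shift chart, and is therefore bounded. Lemma 4, applied to (9), then bounds $\|L\beta\|_{m_t}$.

By Lemma 1, the matrix $b_t=\nabla\beta\circ F_t$ has oscillation and scaled Hölder seminorm at most $Cm_0$ on the balls $B_x$ of the zero-shift chart. It also vanishes at infinity. So $b_t$ is bounded in the Banach algebra of matrix fields that are constant near each end modulo $X$, and its limits at the punctures have no STF part.

Since $\partial_t\nabla F_t=-b_t\nabla F_t$, the maps $F_t$ are uniformly bi-Lipschitz and converge to a regular change of chart as $t\to t_1$. The limit satisfies (6) with $\|h\|\le\delta_0$. Lemma 5, with its local uniqueness, continues the family through $t_1$. Hence the family exists on $[0,T_1]$, and $T_1$ was arbitrary.

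Any other solution of (9) with the same initial chart preserves (6), so it coincides with ours by Lemma 5. The first bound in (10) is (13), and the second is Lemma 4 with $m=1$.

Finally, the argument used only that the conformal metrics form a $C^1$ curve. To obtain the initial chart, apply it to the curve $\lambda h(0)$, $0\le\lambda\le1$. This curve starts at the flat metric and has $\mathcal N\le\epsilon_0$ throughout. ∎

## VI. Applications

### A. A single Schwarzschild puncture

A spherically symmetric slice with two asymptotically flat ends is conformally flat. Hence $\mathcal N=0$ in any regular spherically symmetric slicing, and (10) gives $h=0$. Our gauge then reduces to the isotropic one.

We recall the solution of (5) for unit mass [4,5]. Its slices have areal radius $R>3/2$, and

$$\gamma=\frac{dR^2}{p}+R^2d\Omega^2,\qquad p=1-\frac2R+\frac{q^2}{R^4},\qquad K_{ij}K^{ij}=\frac{6q^2}{R^6}.$$

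The parameter $q$ increases smoothly from $0$ to $\sqrt{27}/4$ as $t$ runs from $0$ to $\infty$. Around the throat the slices converge to the infinite cylinder $R=3/2$.

### B. A single spinning black hole

**Theorem 2.** *For sufficiently small $|a|/M$, the Boyer–Lindquist slice of the two-ended Kerr spacetime evolves under (5) for all $t\ge0$. The lapse satisfies $0<\alpha\le1$, and the slices stay away from the Cauchy horizon. The shift (9) exists for all time, and*

$$\sup_{t\ge0}\|\tilde\gamma^{ij}-\delta^{ij}\|\le C\,\frac{a^2}{M^2},\qquad\sup_{t\ge0}\|L\beta\|\le\frac CM .$$

Singularity avoidance by maximal slices of Kerr was studied in [22]. What we need here is an estimate that is uniform in time.

*Proof.* Write the Kerr metric as

$$-\frac{\Delta\rho^2}{\mathcal A}d\tau^2+\frac{\rho^2}{\Delta}dr^2+\rho^2d\theta^2+\frac{\mathcal A}{\rho^2}\sin^2\theta\,(d\varphi-\varpi\,d\tau)^2,$$

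where

$$\Delta=r^2-2Mr+a^2,\quad \rho^2=r^2+a^2\cos^2\theta,\quad \mathcal A=(r^2+a^2)^2-a^2\Delta\sin^2\theta,\quad \varpi=2Mar/\mathcal A.$$

Choose units in which the surface gravity is $1/4$, so that $M=1+O(a^2)$, and put $R=r-r_++2$.

Deleting $\varpi$ leaves a static metric $\mathbf g_a$. It is smooth in the Schwarzschild Kruskal coordinates built from $(\tau,R)$, it depends smoothly on $a^2$, and $\mathbf g_0$ is Schwarzschild. Axisymmetric hypersurfaces have the same volume in Kerr and in $\mathbf g_a$, so they are maximal in one exactly when they are maximal in the other.

We look for normal graphs $u$ over the slices of Sec. VI A. At $a=0$ the linearized mean curvature operator is $\mathcal J=D^iD_i-6q^2R^{-6}$. A direct computation gives

$$-\mathcal J R^{-1/2}=R^{-5/2}\Big(\frac14+\frac{21\,q^2}{4R^4}\Big).$$

By the maximum principle and Schauder estimates, $\mathcal J$ has an inverse from fields of size $R^{-5/2}$ to fields of size $R^{-1/2}$, bounded uniformly in $q$. Here each derivative is understood to gain a factor $1/R$.

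The nonlinear terms are also uniform in $q$. The unit normal $n$ has bounded invariants $n(R)=-q/R^2$ and $n\cdot\partial_\tau=\pm\sqrt p$. Use the Killing flow to make $n$ proportional to $\partial_U+\partial_V$ in Kruskal coordinates. These invariants then bound $U+V$ and $U-V$. So for bounded $R$, the points and normals range over a compact set modulo a common symmetry of all the $\mathbf g_a$.

At large $R$ the slices are graphs $\tau=\text{const}+O(1/R)$. Since the surfaces $\tau=\text{const}$ are maximal in $\mathbf g_a$, the mean curvature there is $O(R^{-5/2})$ for $u=O(R^{-1/2})$, with uniform smooth dependence on $u$ and $a^2$.

The implicit function theorem now gives an axisymmetric solution $u=O(a^2R^{-1/2})$, uniformly in $q$ and smooth in $t$. It vanishes at $t=0$. The lapse of the resulting family satisfies (5), so $0<\alpha\le1$ by the maximum principle. The slices lie in $R\ge3/2-Ca^2$. Both ends are asymptotically flat with $K_{ij}=O(R^{-5/2})$, so the evolution is regular.

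To estimate $\mathcal N$, write the Schwarzschild slice as $R^2(dz^2+d\Omega^2)$. The metric that $\mathbf g_a$ induces on the graph differs from this by a relative error $O(a^2)$.

The Kerr metric is obtained by replacing $d\varphi$ with $d\varphi_H-\vartheta$. Here $\varphi_H=\varphi-\varpi_H\tau$ is the corotating angle, and $\vartheta=(\varpi-\varpi_H)d\tau$ is smooth across the horizons. On the graph, $\vartheta=a\,\vartheta_1(z)\,dz+O(a^3)$ in the cylinder metric, with $\vartheta_1$ bounded. We remove the first term by using the angle $\varphi_H-a\int\vartheta_1\,dz$.

The chart with radius $e^z$ and these angles has distortion $O(a^2)$. Hence $\mathcal N\le Ca^2$ at all times, and Theorem 1 applies. In the same chart $\|\alpha\tilde A\|$ is bounded, and Lemma 3(i) transfers this bound to our gauge. ∎

### C. Comparison with Gamma freezing

Gamma freezing keeps $\tilde\Gamma^i$ at its initial value. The standard Gamma-driver $\partial_t\beta^i=\frac34\tilde\Gamma^i-\eta\beta^i$ keeps it bounded whenever $\beta^i$ and $\partial_t\beta^i$ stay bounded. The next theorem shows that no such gauge satisfies the estimate of Theorem 2.

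**Theorem 3.** *There is a constant $\epsilon_1>0$, independent of $a$, such that the following holds for all sufficiently small $a\neq0$. On the slices of Theorem 2, take any global charts with the puncture at the origin. Suppose that the horizon stays in a fixed coordinate ball and that $\tilde\Gamma^i$ is uniformly bounded in this ball. Then*

$$\liminf_{t\to\infty}\|h(t)\|\ge\epsilon_1.$$

*Proof. The limiting cylinder.* Around the throat the slices subconverge to a maximal graph of size $O(a^2)$ over $R=3/2$. There $\mathcal J=D^iD_i-8/9$ is invertible, so the graph is unique and hence independent of $\tau$.

For a surface $r=r(\theta)$, the volume element is $\rho\sin\theta\,(-\Delta-r_\theta^2)^{1/2}$. Take $M=1$ and $r=3/2+v$. To leading order the Euler–Lagrange equation is

$$\tfrac92\nabla^2_{S^2}v-9v=a^2(3+\cos^2\theta),\qquad\text{so that}\qquad v=\text{const}+\tfrac1{36}a^2\sin^2\theta .$$

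On this surface, to order $a^2$,

$$-\Delta/\mathcal A\propto1-\tfrac7{27}a^2\sin^2\theta,\qquad \mathcal A/\rho^4=1+\tfrac{28}{27}a^2\sin^2\theta,$$

and $\varpi$ is constant up to $O(a^3)$. After a rigid rotation, the induced metric is therefore conformal to

$$dz^2+\big(1+\tfrac7{27}a^2\sin^2\theta\big)d\theta^2+\big(1+\tfrac{35}{27}a^2\sin^2\theta\big)\sin^2\theta\,d\varphi^2+O(a^3).\tag{14}$$

The cross section has Gauss curvature $\text{const}+\frac{14}3a^2\sin^2\theta$, and the Cotton tensor of such a product is proportional to the gradient of this curvature.

In the chart $y$ with $|y|=e^z$, the metric $g^0$ of the cylinder is homogeneous of degree zero, with $h^0=a^2h_2+O(a^3)$. The quadrupole part of $h_2$ has nonzero linearized Cotton tensor, so it is not of the form $L\xi$.

*Reduction to the cylinder.* Suppose that $\|h\|<\epsilon_1$ along a sequence of times $t\to\infty$. By Lemma 3(i), the $d$-distance from the horizon to the throat diverges, so the coordinate radius of the throat tends to zero. Rescale this radius to one, which makes $\tilde\Gamma^i$ tend to zero. Lemma 3(i) provides a limit chart $x=F(y)$ of the cylinder, with $\tilde\Gamma^i=0$ and distortion at most $\epsilon_1$.

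If the theorem is false, such charts exist along a sequence on which $a\to0$ and the distortion tends to zero. We show that this is impossible.

*Linearization.* For $\lambda>0$ write

$$\lambda^{-1}F(\lambda y)=B_\lambda\big(y+\xi_\lambda(y)\big),$$

where $B_\lambda$ is the constant matrix that makes $\xi_\lambda$ orthogonal to the linear fields on $1\le|y|\le2$. Let $\sigma$ be the supremum over $\lambda$ of the $C^{1,1/2}$ norm of $\xi_\lambda$ on $1/2\le|y|\le4$.

As in Lemma 3, the rescaled maps subconverge in $C^{1,1/2}_{\rm loc}$ to conformal maps of $\mathbb R^3\setminus\{0\}$ that preserve each end. Such maps are linear. Hence $\sigma\to0$, and the $B_\lambda$ become conformal, uniformly in $\lambda$.

The equation $\tilde\Gamma^i=0$ is invariant under all linear changes of coordinates. For $\Phi=\mathrm{id}+\xi_\lambda$ it reads $\operatorname{div}(J^{1/3}\nabla\Phi\,g^0)=0$, that is,

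$$\operatorname{div}(2L\xi_\lambda+a^2h_2)=\operatorname{div}\,O\big(|\nabla\xi_\lambda|^2+a^2|\nabla\xi_\lambda|+|a|^3\big).$$

We have $B_\lambda^{-1}B_{2\lambda}=I+O(\sigma)$. With Schauder estimates, it follows that $\xi_\lambda/(\sigma+a^2)$ subconverges in $C^{1,1/2}_{\rm loc}$ to a solution of

$$\operatorname{div}(2L\xi+\kappa h_2)=0,\qquad|\xi|\le C|y|\big(1+|\ln|y||\big),\qquad\kappa=\lim\frac{a^2}{\sigma+a^2}.$$

If $\kappa=0$, the singularity at the origin is removable and $\xi$ is linear, hence zero. This is impossible when $\lambda$ nearly attains the supremum $\sigma$. So $\sigma=O(a^2)$, and $\xi_\lambda/a^2$ converges, uniformly in $\lambda$, to the unique normalized solution $\xi_*$ with $\kappa=1$.

Solutions are unique up to linear fields, and the equation is dilation invariant. Therefore

$$\lambda^{-1}\xi_*(\lambda y)-\xi_*(y)=(\ln\lambda)\,Wy$$

for a constant matrix $W$. It follows that $B_\lambda^{-1}B_{2\lambda}=I+a^2(W\ln2+o(1))$. Multiplying about $s/(a^2\ln2)$ consecutive factors, we find that $e^{sW}$ is conformal for every $s>0$. Hence $W$ has no STF part, and $u=h_2+2L\xi_*$ is divergence free and homogeneous of degree zero.

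*The obstruction.* Put $n=y/|y|$ and $G=\operatorname{diag}(-1,-1,2)$. The axisymmetric even-parity quadrupole part of $u$ has the form

$$c_0G+c_1(Gn\otimes n+n\otimes Gn)^{TF}+c_2(n\cdot Gn)(n\otimes n)^{TF}.$$

Its divergence, multiplied by $|y|$, is

$$\big(\tfrac53c_1-\tfrac23c_2\big)Gn+\big(\tfrac83c_2-\tfrac23c_1\big)(n\cdot Gn)\,n .$$

This vanishes only if $c_1=c_2=0$. The quadrupole part of $u$ is thus constant, and so of the form $L\xi$. The same is then true of $h_2$, which contradicts (14). ∎

The mechanism is a resonance. Constant shears solve the unweighted gauge condition, and the quadrupole of the neck drives them at a steady rate along its length. By Lemma 2, the weighted condition has no such solutions.

### D. Collision of two punctures

In our gauge the punctures move. For collisions this cannot be avoided. The failure of fixed punctures has been seen numerically [3], and the following bound holds for every shift.

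**Theorem 4.** *Let two punctures at coordinate distance $s$ be separated from infinity by a common neck $S^2\times[0,\lambda]$, on which $\gamma$ is conformal to a metric within a factor of two of the unit cylinder. Suppose that the neck lies within coordinate distance $R_0$ of $p_1$, and let $\Lambda$ be the supremum of the eigenvalues of $\tilde\gamma_{ij}$. Then*

$$\Lambda^{3/2}\ln^2(2R_0/s)\ge c\,\lambda^2$$

*with an absolute constant $c>0$.*

*Proof.* We use the classical capacity estimate for rings [21]. Let $v=z/\lambda$ on the neck, extended by $0$ inside and by $1$ outside, and let $E=\int|\partial v|^3d^3x$. The integral $\int|Dv|^3dV$ is conformally invariant, so $E\le C\Lambda^{3/2}\lambda^{-2}$.

Every coordinate sphere about $p_1$ with radius between $s/2$ and $s$ meets the connected inner region, where $v=0$. By Morrey's inequality on spheres, the mean of $v$ on one of them is at most $CE^{1/3}$. By Hölder's inequality, the spherical mean increases by at most $CE^{1/3}\ln^{2/3}(2R_0/s)$ between that sphere and radius $R_0$, where it equals one. Thus $E\ge c\ln^{-2}(2R_0/s)$. ∎

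A singularity avoiding slicing of the merged BH is expected to form such a neck, with $\lambda$ growing linearly in time as it does for a single BH. With fixed punctures and a horizon of bounded coordinate size, $\tilde\gamma_{ij}$ must then grow at least like $t^{4/3}$. The nearly frozen state found for the head-on collision in [1] could then not persist indefinitely in the continuum. Conversely, a bounded conformal metric requires the punctures to approach each other exponentially fast.

## VII. Conclusion

We have given a shift condition that provably removes slice stretching from the conformal metric. As long as the slices are locally close to conformally flat, it is as good as the best possible coordinates, up to a constant that depends only on the number of punctures. With maximal slicing it evolves a slowly spinning BH for infinite time, with an accuracy in the conformal metric that gauges with bounded $\tilde\Gamma^i$ cannot reach.

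Large spins and the size of $\epsilon_0$ remain open. For radiating spacetimes one must still bound $\mathcal N$ along a singularity avoiding slicing, and the recent proof of the nonlinear stability of Kerr [23] may make this possible. It would also be useful to know whether a hyperbolic driver built on (6) inherits the estimate (10).
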